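\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\renewcommand{\H}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{A Short Route to the Curvature Operator\\ of $3$-$(\alpha,\delta)$-Sasaki Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the main theorems of Agricola, Dileo and Stecker on the Riemannian curvature operator of $3$-$(\alpha,\delta)$-Sasaki manifolds. The operator is obtained by differentiating the structure equation once. The characterization of Einstein metrics by eigenforms can then be read off, and the criterion for strongly positive curvature follows by completing a square. For the $3$-Sasaki circle reductions of $S^{11}$ the argument gives an explicit range of strongly positive deformations, without using the theorems of Dearricott and Thorpe.
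\end{abstract}

\tableofcontents

\section{Preliminaries}

\subsection{Introduction}

This paper concerns the Riemannian curvature operator $\Rc^g$ of a $3$-$(\alpha,\delta)$-Sasaki manifold $M$. These manifolds were defined in \cite{AD} and include the $3$-Sasaki manifolds ($\alpha=\delta=1$). Locally they fibre over a quaternionic K\"ahler space $N$ \cite{ADS21}.

Agricola, Dileo and Stecker \cite{ADS} call two of their results a main theorem. The first, Theorem 3.1, says that six particular $2$-forms are eigenforms of $\Rc^g$ exactly when $M$ is Einstein. The second, Theorem 4.9, gives strongly positive curvature on a family of inhomogeneous $7$-manifolds. It rests on their Theorem 4.1, which lifts strong positivity from $N$ to $M$. We prove all three. The proofs in \cite{ADS} first determine and decompose the curvature of the canonical connection with skew torsion. They then return to $\Rc^g$ through two operators built from the torsion, which are analysed in adapted frames. None of these steps is needed here, and no result of \cite{ADS} is used.

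In Section \ref{sec:curv} we compute $\Rc^g$ directly. The Reeb fields are Killing, so the mixed block of $\Rc^g$ is the covariant derivative of the structure equation. This takes one line, and the Bianchi identity and O'Neill's formula supply the other blocks. Section \ref{sec:einstein} deduces the Einstein characterization (Theorem \ref{thm:einstein}).

Section \ref{sec:pos} treats strong positivity, a notion that goes back to Thorpe \cite{Th} and was studied systematically by Bettiol and Mendes \cite{BM}. The lifting theorem (Theorem \ref{thm:lift}) follows from a single sum of squares, and only one of the three inequalities assumed in \cite{ADS} is needed for strong positivity. The modifying $4$-form and this inequality are due to \cite{ADS}. We then turn to the reductions $\mathcal S(p_1,p_2,p_3)$ of \cite{BGM} (Theorem \ref{thm:examples}). Here \cite{ADS} quotes Dearricott's curvature estimate for the base \cite{De04} and Thorpe's theorem in dimension four. We replace both by a short calculation.

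The tools are classical. Differentiating a Killing field to obtain curvature goes back to Kostant \cite{Ko} and is familiar in Sasaki geometry \cite{BG}. The operator form of O'Neill's formula is taken from \cite{BM}. Dearricott \cite{De04} proved that shrinking the fibres of a $3$-Sasaki $7$-manifold over a positively curved base gives positive sectional curvature; see also \cite{CDR}. Thorpe's method was applied to connection metrics in \cite{GVZ}. Recently Liu, Liu and Yau \cite[Section 2]{LLY} treated general connection metrics by a block computation, a $4$-form of mixed type and a completed square. Their Proposition 2.1 requires a strictly concave function on the base, so it does not apply to closed bases. Finally, the curvature of the bases in Section \ref{sec:examples} has been studied in \cite{GL,De04,De05}, and computing it from the equations of Gauss and O'Neill is a standard method. We claim no novelty for the statements on sectional curvature in that section.

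\subsection{Curvature operators and $4$-forms}

We identify vectors with $1$-forms, and normalize the inner product on $\Lambda^2$ by $\langle\psi,X\wedge Y\rangle=\psi(X,Y)$. With $R^g(X,Y)=[\nabla^g_X,\nabla^g_Y]-\nabla^g_{[X,Y]}$, the curvature operator is the symmetric map given by
\[
\langle\Rc^g(X\wedge Y),Z\wedge V\rangle=-g(R^g(X,Y)Z,V).
\]
A $4$-form $\omega$ acts symmetrically on $\Lambda^2$ by $\langle\omega(X\wedge Y),Z\wedge V\rangle=\omega(X,Y,Z,V)$. The metric is \emph{strongly positive} (\emph{strongly non-negative}) with $4$-form $\omega$ if $\Rc^g+\omega>0$ (respectively $\geq0$) everywhere.

We use two standard formulas. A Killing field $\xi$ with dual form $\eta$ satisfies $\nabla^g\eta=\frac12d\eta$ and $(\nabla^g)^2_{X,Y}\xi=R^g(X,\xi)Y$, that is,
\begin{equation}\label{killing}
\Rc^g(\xi\wedge X)=\tfrac12\nabla^g_Xd\eta .
\end{equation}
For a Riemannian submersion onto $(N,g_N)$ and horizontal vectors, O'Neill's formula \cite[9.28f]{Be} reads
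\begin{equation}\label{oneill}
\langle(\Rc^g-\Rc^{g_N})(X\wedge Y),Z\wedge V\rangle=-3g(A_XY,A_ZV)+\mathop{\mathfrak S}_{XYZ}g(A_XY,A_ZV),
\end{equation}
where $A_XY$ is the vertical part of $\frac12[X,Y]$ and $\mathfrak S$ is the cyclic sum.

\subsection{Background on $3$-$(\alpha,\delta)$-Sasaki manifolds}

Throughout, $(ijk)$ is an even permutation of $(123)$, and a sum over $i$ involving $j,k$ is cyclic. Let $(M,\varphi_i,\xi_i,\eta_i,g)$ be an almost $3$-contact metric manifold of dimension $4n+3$, $n\geq1$. Thus the $\xi_i$ are an orthonormal frame of the vertical bundle $\V$, with dual forms $\eta_i$, and $\H=\V^\perp$. The $\varphi_i$ are skew-symmetric, with $\varphi_i\xi_i=0$ and $\varphi_i\xi_j=-\varphi_j\xi_i=\xi_k$. On $\H$ they satisfy $\varphi_i^2=-1$ and $\varphi_i\varphi_j=\varphi_k$.

Put $\Phi_i=g(\cdot,\varphi_i\cdot)$ and $\xi_{jk}=\xi_j\wedge\xi_k$. The horizontal parts $\Phi_i^\H=\Phi_i+\xi_{jk}$ are mutually orthogonal, with $|\Phi_i^\H|^2=2n$. They span a bundle $\Q\subset\Lambda^2\H$, whose orthogonal complement in $\Lambda^2\H$ we denote by $\Q^\perp$. The structure is \emph{$3$-$(\alpha,\delta)$-Sasaki} if
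\begin{equation}\label{structure}
\tfrac12d\eta_i=\alpha\Phi_i+(\alpha-\delta)\xi_{jk}=\alpha\Phi_i^\H-\delta\xi_{jk}
\end{equation}
for constants $\alpha\neq0$ and $\delta$. It is \emph{positive} if $\alpha\delta>0$. We set $\beta=2(\delta-2\alpha)$.

We need the following first-order facts \cite[Proposition 2.3.2, Corollary 2.3.1]{AD}. The $\xi_i$ are Killing fields with $[\xi_i,\xi_j]=2\delta\xi_k$, and for \emph{horizontal} $X$
\begin{equation}\label{first}
\nabla^g_X\xi_i=-\alpha\varphi_iX,\qquad \nabla^g_X\Phi_i=\alpha\,\xi_i\wedge X .
\end{equation}
Hence $\V$ is tangent to the fibres of a locally defined Riemannian submersion $\pi\colon M\to N$. The fibres are totally geodesic, of constant curvature $\delta^2$, and $A_XY=-\alpha\sum_l\Phi_l(X,Y)\xi_l$ by \eqref{structure}. We regard tensors on $N$ as tensors on $\H$. For the equivalence of c) and d) in Theorem \ref{thm:einstein} we also quote, as \cite{ADS} does, the Ricci tensor \cite[Proposition 2.3.3]{AD}:
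\begin{equation}\label{ricci}
\mathrm{Ric}^g=2\alpha\{2\delta(n+2)-3\alpha\}\,g-2E\sum_i\eta_i\otimes\eta_i,\qquad
E:=(\delta-\alpha)\{(2n+3)\alpha-\delta\}.
\end{equation}

Finally, we introduce the $4$-forms
\[
\Omega=\sum_i\Phi_i^\H\wedge\Phi_i^\H,\qquad \Theta=\sum_i\Phi_i^\H\wedge\xi_{jk},\qquad
\sigma_T=2\alpha^2\Omega+2\alpha\beta\,\Theta .
\]
The last is the form $\frac12dT$ used in \cite{ADS}, where $T$ is the canonical torsion. For us it is only an abbreviation. As an operator, $\Omega$ vanishes on $(\V\wedge\H)\oplus\Lambda^2\V$, while $\Theta$ maps each of $\Lambda^2\H$ and $\Lambda^2\V$ into the other. Expanding the wedge products gives, for $X,Y\in\H$,
\begin{gather}
\tfrac12\Omega(X\wedge Y)=\sum_l\big(\Phi_l(X,Y)\Phi_l^\H-\varphi_lX\wedge\varphi_lY\big),\label{Omega}\\
\Theta(\xi_{jk})=\Phi_i^\H,\qquad \Theta(\xi_i\wedge X)=\xi_j\wedge\varphi_kX-\xi_k\wedge\varphi_jX.\label{Theta}
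\end{gather}

\section{The Riemannian Curvature Operator}\label{sec:curv}

\subsection{The blocks of the operator}

For $h\in\Lambda^2\H$ we write $h_i=\langle h,\Phi_i^\H\rangle$.

\begin{prop}\label{prop:curv}
On a $3$-$(\alpha,\delta)$-Sasaki manifold, for all $m\in\V\wedge\H$ and $h\in\Lambda^2\H$,
\begin{align}
\Rc^g(m)&=\alpha^2m+\alpha(\delta-\alpha)\Theta(m),\label{Rm}\\
\Rc^g(\xi_{jk})&=2\alpha(\alpha-\delta)\Phi_i^\H+\delta^2\xi_{jk},\label{Rv}\\
\Rc^g(h)&=\Rc^{g_N}(h)+\tfrac12\alpha^2\Omega(h)+\sum_ih_i\big\{-3\alpha^2\Phi_i^\H+2\alpha(\alpha-\delta)\xi_{jk}\big\}.\label{Rh}
\end{align}
\end{prop}

\begin{proof}
Let $X,Y\in\H$. Differentiate the middle expression in \eqref{structure}, using \eqref{killing} and \eqref{first}:
\[
\Rc^g(\xi_i\wedge X)=\alpha^2\xi_i\wedge X-\alpha(\alpha-\delta)(\varphi_jX\wedge\xi_k+\xi_j\wedge\varphi_kX).
\]
By \eqref{Theta} this is \eqref{Rm}. In particular, the symmetric operator $\Rc^g$ preserves $\V\wedge\H$, and hence also $\Lambda^2\H\oplus\Lambda^2\V$. The Bianchi identity now gives
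\[
\langle\Rc^g(\xi_{jk}),X\wedge Y\rangle
=\langle\Rc^g(\xi_j\wedge X),\xi_k\wedge Y\rangle-\langle\Rc^g(\xi_j\wedge Y),\xi_k\wedge X\rangle
=2\alpha(\alpha-\delta)\Phi_i(X,Y).
\]
The fibres are totally geodesic of curvature $\delta^2$, so \eqref{Rv} follows. The vertical part of \eqref{Rh} follows from \eqref{Rv} by symmetry, and its horizontal part is \eqref{oneill}.
\end{proof}

\subsection{The quaternionic bundle of the base}

The next fact is well known for quaternionic K\"ahler manifolds with $n\geq2$. We include a proof that also covers $n=1$.

\begin{lemma}\label{lem:base}
$\Rc^{g_N}(\Phi_i^\H)=4n\alpha\delta\,\Phi_i^\H$.
\end{lemma}

\begin{proof}
By \eqref{structure}, the Lie derivatives of $\eta_i$ along $\xi_i,\xi_j,\xi_k$ are $0$, $-2\delta\eta_k$, $2\delta\eta_j$. Apply $d$ and restrict to $\H$. Since $\xi_l$ is Killing, we obtain $\mathcal L_{\xi_l}\varphi_i=\delta[\varphi_l,\varphi_i]$ on $\H$.

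Let $D$ be the pull-back of $\nabla^{g_N}$ to $\H\cong\pi^*TN$. Then $D_{\xi_l}=\mathcal L_{\xi_l}$. For horizontal $X$, the operator $D_X$ is the horizontal part of $\nabla^g_X$, so $D_X\varphi_i=0$ by \eqref{first}. For horizontal fields $X,Y$ it follows that
\[
[R^{g_N}(X,Y),\varphi_i]=-D_{[X,Y]}\varphi_i=2\alpha\delta\sum_l\Phi_l(X,Y)[\varphi_l,\varphi_i].
\]
Thus $C=R^{g_N}(X,Y)-2\alpha\delta\sum_l\Phi_l(X,Y)\varphi_l$ commutes with every $\varphi_i$, and therefore $\tr(C\varphi_i)=\frac12\tr(C[\varphi_j,\varphi_k])=0$. Consequently
\[
\langle\Rc^{g_N}(X\wedge Y),\Phi_i^\H\rangle=-\tfrac12\tr\big(R^{g_N}(X,Y)\varphi_i\big)=4n\alpha\delta\,\Phi_i(X,Y).\qedhere
\]
\end{proof}

\section{Eigenforms and Einstein Metrics}\label{sec:einstein}

We can now prove \cite[Theorem 3.1]{ADS}.

\begin{theorem}\label{thm:einstein}
For a $3$-$(\alpha,\delta)$-Sasaki manifold of dimension $4n+3$ the following are equivalent:
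\begin{enumerate}
\item[a)] the three forms $\Phi_i-\xi_{jk}$ are eigenforms of $\Rc^g$;
\item[b)] the three forms $\Phi_i+(n+1)\xi_{jk}$ are eigenforms of $\Rc^g$;
\item[c)] $\delta=\alpha$ or $\delta=(2n+3)\alpha$;
\item[d)] $g$ is Einstein.
\end{enumerate}
The six forms are mutually orthogonal. For $\delta=\alpha$ they all have eigenvalue $\alpha^2$. For $\delta=(2n+3)\alpha$ the eigenvalue is $\alpha^2(8n^2+16n+9)$ in a) and $\alpha^2(2n+1)^2$ in b).
\end{theorem}

\begin{proof}
The form $\Phi_i^\H$ is fixed by $\varphi_i$ and changes sign under $\varphi_j$ and $\varphi_k$. So \eqref{Omega} gives $\frac12\Omega(\Phi_i^\H)=(2n+1)\Phi_i^\H$, and by \eqref{Rh} and Lemma \ref{lem:base}
\[
\Rc^g(\Phi_i^\H)=\{\alpha^2+4n\alpha(\delta-\alpha)\}\Phi_i^\H+4n\alpha(\alpha-\delta)\xi_{jk}.
\]
The forms in a) and b) are $u_i=\Phi_i^\H-2\xi_{jk}$ and $w_i=\Phi_i^\H+n\xi_{jk}$. They are orthogonal because $|\Phi_i^\H|^2=2n$. Combining the last formula with \eqref{Rv}, we get
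\begin{align*}
\Rc^g(u_i)&=\{\alpha^2+4(n+1)\alpha(\delta-\alpha)\}\,u_i+2E\,\xi_{jk},\\
\Rc^g(w_i)&=\{\alpha^2+2n\alpha(\delta-\alpha)\}\,w_i-nE\,\xi_{jk},
\end{align*}
with $E$ as in \eqref{ricci}. Hence each of a)--d) is equivalent to $E=0$. The eigenvalues are the expressions in braces, evaluated at $\delta-\alpha=0$ and at $\delta-\alpha=2(n+1)\alpha$.
\end{proof}

\section{Strong Positivity}\label{sec:pos}

\subsection{A sum of squares}

Following \cite{ADS}, a $4$-form $\omega$ on $N$ is \emph{adapted with minimal eigenvalue $\nu$} if at each point $p$ it acts on $\Q$ as a scalar $\nu_p\geq\nu$. The next theorem contains \cite[Theorem 4.1 and Corollary 4.2]{ADS}.

\begin{theorem}\label{thm:lift}
Let $M$ be a positive $3$-$(\alpha,\delta)$-Sasaki manifold, and let $\omega$ be an adapted $4$-form on $N$ with minimal eigenvalue $\nu$. Suppose that
\begin{equation}\label{hyp}
\Rc^{g_N}+\omega>0\qquad\text{and}\qquad 4n\alpha(\delta-2\alpha)^3+\delta^2\nu>0 .
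\end{equation}
Then $M$ is strongly positive. If $\alpha\beta>0$, it is strongly positive with $4$-form $\pi^*\omega-(\frac14+\varepsilon)\sigma_T$ for all sufficiently small $\varepsilon>0$.

If \eqref{hyp} holds with $\geq$ in place of $>$, then $M$ is strongly non-negative with $4$-form $\pi^*\omega-\frac14\sigma_T$.
\end{theorem}

The bound on $\varepsilon$ is uniform on compact sets. So $\varepsilon$ is a constant if $M$ is compact, and a positive function in general; see Remark \ref{rem:conventions}.

\begin{proof}
Every $2$-form can be written uniquely as
\[
\psi=h+\sum_i\xi_i\wedge\varphi_iY_i+\sum_iv_i\xi_{jk},\qquad h\in\Lambda^2\H,\quad Y_i\in\H,\quad v_i\in\mathbb R .
\]
By \eqref{Theta},
\begin{equation}\label{onePlusTheta}
(1+\Theta)(\xi_i\wedge\varphi_iY)=\sum_l\xi_l\wedge\varphi_lY\qquad(Y\in\H).
\end{equation}
Subtract $\frac14\sigma_T=\frac12\alpha^2\Omega+\alpha(\delta-2\alpha)\Theta$ from the formulas of Proposition \ref{prop:curv}. The term $\Omega$ cancels and the mixed block becomes $\alpha^2(1+\Theta)$, so that
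\begin{equation}\label{form}
\begin{split}
\langle(\Rc^g-\tfrac14\sigma_T)\psi,\psi\rangle={}&\langle\Rc^{g_N}h,h\rangle+\alpha^2|Y_1+Y_2+Y_3|^2\\
&+\sum_i\big\{\delta^2v_i^2-2\alpha(3\delta-4\alpha)h_iv_i-3\alpha^2h_i^2\big\}.
\end{split}
\end{equation}
Write $h=h_0+\frac1{2n}\sum_ih_i\Phi_i^\H$ with $h_0\in\Q^\perp$. By Lemma \ref{lem:base}, $\Rc^{g_N}+\omega$ acts on $\Q$ as the scalar $4n\alpha\delta+\nu_p$. Put $\mathcal P=\Rc^g+\pi^*\omega-\frac14\sigma_T$ and complete the square in $v_i$. Since
\[
2\alpha\delta^3-3\alpha^2\delta^2-\alpha^2(3\delta-4\alpha)^2=2\alpha(\delta-2\alpha)^3,
\]
we obtain
\begin{equation}\label{sos}
\begin{split}
\langle\mathcal P\psi,\psi\rangle={}&\langle(\Rc^{g_N}+\omega)h_0,h_0\rangle+\frac{4n\alpha(\delta-2\alpha)^3+\delta^2\nu_p}{2n\delta^2}\sum_ih_i^2\\
&+\sum_i\Big(\delta v_i-\frac{\alpha(3\delta-4\alpha)}{\delta}h_i\Big)^2+\alpha^2|Y_1+Y_2+Y_3|^2 .
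\end{split}
\end{equation}
This proves the non-negative case.

Under \eqref{hyp}, the same identity shows that the kernel $\mathcal K$ of $\mathcal P\geq0$ is given by $h=0$, $v_i=0$ and $Y_1+Y_2+Y_3=0$. On $\mathcal K$ we have $\Theta=-1$ by \eqref{onePlusTheta}, and therefore $\sigma_T=-2\alpha\beta$. These symmetric operators thus preserve $\mathcal K^\perp$, where $\mathcal P$ is positive definite. For small $\varepsilon>0$ it follows that $\mathcal P-\varepsilon\Theta>0$, and that $\mathcal P-\varepsilon\sigma_T>0$ if $\alpha\beta>0$.
\end{proof}

\begin{rem}\label{rem:conventions}
Two points are left implicit in \cite[Theorem 4.1]{ADS}.

First, $\alpha\beta>0$ is written there as $\delta>2\alpha$, which presupposes $\alpha>0$. This is no restriction, since reversing all $\xi_i$ and $\eta_i$ changes the signs of $\alpha$ and $\delta$. The condition $\alpha\beta>0$ is necessary for the stated $4$-form, because $\mathcal P-\varepsilon\sigma_T=2\varepsilon\alpha\beta$ on $\mathcal K$.

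Second, on a non-compact $M$ the local choices of $\varepsilon$ are joined by a partition of unity, and a constant need not exist. For example, let $N$ be a ball in $\HH P^n$, $n\geq2$, and let $\omega=f\Omega$ with $f>0$ small and $\inf f=0$. On the kernel of $\Rc^{g_N}$, which is the complement of $\mathfrak{sp}(n)\oplus\mathfrak{sp}(1)$, one has $\Omega=2$ by \eqref{Omega}. So \eqref{hyp} holds with $\nu=0$ when $\alpha\beta>0$, but $\mathcal P-\varepsilon\sigma_T=2f-4\varepsilon\alpha^2$ on that kernel.
\end{rem}

\subsection{Circle reductions of $S^{11}$}\label{sec:examples}

View $\HH^3$ as a right quaternionic vector space with Hermitian product $(x,y)=\sum_l\bar x_ly_l$. The Reeb fields of the $3$-Sasaki sphere $S^{11}$ span $q\Im\HH$ at the point $q$. Let $p_1\leq p_2\leq p_3$ be pairwise coprime positive integers, and let the circle act on the left with generator $B=\mathrm{diag}(p_1\mathbf i,p_2\mathbf i,p_3\mathbf i)$. The zero set of the moment map is
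\[
Z=\Big\{q\in S^{11}:\ (q,Bq)=\sum_lp_l\,\bar q_l\mathbf iq_l=0\Big\}.
\]
By \cite{BGM}, $\mathcal S(p_1,p_2,p_3)=Z/S^1$ is a compact $3$-Sasaki $7$-manifold, with the submersion metric $g$ and the projected Reeb fields. Coprimality serves only to make the quotient smooth.

For $t>0$ consider the $\H$-homothetic deformation $g_t=g|_\H+t\,g|_\V$, with $1$-forms $\sqrt t\,\eta_i$. By \eqref{structure} it is $3$-$(\alpha,\delta)$-Sasaki with $\alpha=\sqrt t$ and $\delta=1/\sqrt t$. The base metric $g_N$ does not depend on $t$. Put
\[
\rho=\frac{p_3^2}{p_1p_2}\geq1 .
\]

\begin{theorem}\label{thm:examples}
The metric $g_t$ on $\mathcal S(p_1,p_2,p_3)$ is strongly positive whenever $(1-2t)^3>\rho-1$. Such $t>0$ exist if $\rho<2$, and in particular if $\sqrt2\min p_l>\max p_l$.
\end{theorem}

The last assertion is \cite[Theorem 4.9]{ADS}. The condition $\rho<2$ also admits further triples, such as $(5,7,8)$. The proof needs one estimate on the base.

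\begin{lemma}\label{lem:sec}
The sectional curvature of $g_N$ is at least $4-2\rho$.
\end{lemma}

\begin{proof}
Let $q\in Z$ and $K=Bq$. The normal space of $Z$ in $S^{11}$ is $K\Im\HH$, and the circle orbit is tangent to $K$. So $\H$ lifts to the quaternionic line $L=\{Y:(q,Y)=(K,Y)=0\}$.

For sections $X,Y$ of $L$, differentiating $(K,Y)=0$ gives $(K,\partial_XY)=(X,BY)$. The component of $\partial_XY$ in $K\HH$ is therefore $K(X,BY)/|K|^2$. Its part in $K\Im\HH$ is the second fundamental form of $Z\subset S^{11}$. Its part in $K\mathbb R$ is the O'Neill tensor of $Z\to Z/S^1$. Now let $X,Y\in L$ be orthonormal. The submersion $\pi$ adds $3\sum_l\Phi_l(X,Y)^2=3$ to the curvature of their plane, so the equations of Gauss and O'Neill give
\[
\sec^{g_N}(X,Y)=4+\frac{\langle(X,BX),(Y,BY)\rangle-|\Im(X,BY)|^2+3(\Re(X,BY))^2}{|K|^2}.
\]
We have $Y=Xu$ for a unit imaginary quaternion $u$. Put $a=(X,BX)\in\Im\HH$ and $c=\langle a,u\rangle$. Then $(Y,BY)=\bar uau=2cu-a$, and $(X,BY)=au$ has real part $-c$. Hence
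\begin{equation}\label{secN}
\sec^{g_N}(X,Y)=4+\frac{6c^2-2|a|^2}{|K|^2}.
\end{equation}
Clearly $|a|\leq p_3$. With $r_l=|q_l|^2$, the equation of $Z$ and the triangle inequality give $p_1r_1\leq p_2r_2+p_3r_3$. Therefore
\[
|K|^2-p_1p_2=(p_2-p_1)(p_2r_2+p_3r_3-p_1r_1)+(p_3-p_2)(p_3+p_1)r_3\geq0 .
\]
Thus $|a|^2/|K|^2\leq\rho$, and the claim follows from \eqref{secN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
Here $n=1$ and $\alpha\delta=1$. The volume form $\vol=\frac16\Omega$ of $N$ acts as the Hodge star, which is $1$ on $\Q$ and $-1$ on $\Q^\perp$. By Lemma \ref{lem:base}, $\Rc^{g_N}=4$ on $\Q$.

Let $\zeta\in\Q^\perp$ be a unit form. The unit $2$-form $\frac12\Phi_1^\H+\frac1{\sqrt2}\zeta$ has self-dual and anti-self-dual parts of equal length, so it represents a plane. That plane has curvature $2+\frac12\langle\Rc^{g_N}\zeta,\zeta\rangle$. Lemma \ref{lem:sec} therefore gives $\Rc^{g_N}\geq4-4\rho$ on $\Q^\perp$.

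By hypothesis $0<t<\frac12$, and there is a constant $\nu$ with
\[
-4(1-2t)^3<\nu<4-4\rho .
\]
The form $\omega=\nu\,\vol$ is adapted and $\Rc^{g_N}+\omega>0$. Moreover,
\[
4\alpha(\delta-2\alpha)^3+\delta^2\nu=\delta^2\{4(1-2t)^3+\nu\}>0,\qquad \alpha\beta=2(1-2t)>0 .
\]
By Theorem \ref{thm:lift}, $g_t$ is strongly positive with the globally defined $4$-form $\frac\nu6\Omega-(\frac14+\varepsilon)\sigma_T$. Finally, $\sqrt2\,p_1>p_3$ implies $\rho\leq p_3^2/p_1^2<2$.
\end{proof}

\begin{rem}
For $0<t\leq\frac34$ the condition in Theorem \ref{thm:examples} is necessary even for positive sectional curvature. At the point $q=(\sqrt{p_2},\sqrt{p_1}\,\mathbf j,0)/\sqrt{p_1+p_2}$ of $Z$ we have $|K|^2=p_1p_2$ and $L=0\oplus0\oplus\HH$. As $X$ runs over the unit vectors of $L$, the quaternion $a$ runs over the sphere of radius $p_3$ in $\Im\HH$. By \eqref{secN}, some $X$ has $\sec^{g_N}(X,\varphi_1X)=4-2\rho$.

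With $s^2=t(3-4t)$ and the Reeb fields of $g_t$, put $\psi=(X+s\xi_2)\wedge(-\varphi_1X+s\xi_3)$. Then $(h_1,h_2,h_3)=(1,0,0)$, $(v_1,v_2,v_3)=(s^2,0,0)$ and $Y_1+Y_2+Y_3=0$. Since $\psi$ is decomposable, $\langle\sigma_T\psi,\psi\rangle=0$, and \eqref{form} gives
\[
\langle\Rc^{g_t}\psi,\psi\rangle=4-2\rho-3t-t(3-4t)^2=2\{(1-2t)^3-(\rho-1)\}.
\]
\end{rem}

\end{document}
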